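\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Adj}{\mathsf{A}}

\title[Connectivity in association schemes]
{Vertex-connectivity and imprimitivity in association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brouwer conjectured in 1996 that the vertex-connectivity of a connected relation in a symmetric association scheme equals its valency. We prove this for all primitive schemes, with finitely many possible exceptions. For arbitrary schemes, we show that every counterexample has a quotient of bounded order which is again a counterexample. This reduces the conjecture to a finite check, which we do not carry out. We prove the conjecture outright for triangle-free relations and for relations of small density. Furthermore, every connected non-complete union of relations of valency $k$ has connectivity at least $2(k+1)/3$, and this bound is sharp.
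\end{abstract}

\keywords{Association schemes; vertex-connectivity; systems of imprimitivity}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs below are finite and simple. Let $\Gamma$ be a graph on a set $V$ of $n$ vertices. We write $N(x)$ for the set of neighbours of $x$. For $X\subseteq V$, we put $N[X]=X\cup\bigcup_{x\in X}N(x)$ and $\partial X=N[X]\setminus X$, and we abbreviate $N[\{x\}]$ to $N[x]$. A \textit{separation} is a partition $V=A\sqcup S\sqcup B$ in which $A$ and $B$ are non-empty and no edge joins $A$ to $B$. The \textit{connectivity} $\kappa(\Gamma)$ is the least size of $S$ in a separation; for a complete graph it is $n-1$. If $\Gamma$ is regular of valency $k$, then $\kappa(\Gamma)\leq k$.

We study $\kappa(\Gamma)$ for the following class of graphs.

\begin{definition}\label{def:scheme}
A (symmetric association) \textit{scheme} on $V$ is a partition of $V\times V$ into non-empty symmetric relations $R_0,R_1,\ldots,R_\ell$, where $R_0$ is the diagonal, such that the number of $z$ with $(x,z)\in R_i$ and $(z,y)\in R_j$ depends only on $i$, $j$ and the relation containing $(x,y)$.
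\begin{enumerate}[$(1)$]
\item A function on $V\times V$, or a matrix, is \textit{invariant} if it is constant on each $R_j$.
\item A \textit{graph in the scheme} is a graph on $V$ whose adjacency relation is a union of some of $R_1,\ldots,R_\ell$. It is \textit{basic} if this is a single relation.
\item A \textit{system of imprimitivity} is a partition of $V$ into \textit{blocks} whose equivalence relation is a union of some of the $R_j$. The scheme is \textit{primitive} if the only such systems are $\{V\}$ and the partition into singletons.
\end{enumerate}
\end{definition}

We use a few standard facts, for which see \cite[Chapter~2]{BCN}. The invariant matrices form a commutative algebra. In particular, a graph in a scheme is regular, and if it is connected then its distance function is invariant. The blocks of a system of imprimitivity have equal size, and the images of the $R_j$ form a scheme on the set of blocks, the \textit{quotient scheme}. If there are at least two blocks, then the image of a connected basic graph is a connected basic graph in the quotient scheme, its \textit{quotient graph}.

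The following conjecture was posed in \cite{Brouwer}.

\begin{conjecture}[Brouwer]\label{conj:B}
Every connected basic graph $\Gamma$ of valency $k$ in a scheme satisfies $\kappa(\Gamma)=k$.
\end{conjecture}

For schemes formed by the orbitals of a permutation group, this follows from the work of Mader \cite{Mader} and Watkins \cite{Watkins}. They showed that $\kappa=k$ for connected regular edge-transitive graphs, and that $\kappa\geq 2(k+1)/3$ for connected non-complete vertex-transitive graphs. Their proofs compare an extremal set with its images under automorphisms, whereas a scheme may have no non-trivial automorphism.

Without a group, the conjecture was proved for strongly regular graphs by Brouwer and Mesner \cite{BM}, for distance-regular graphs by Brouwer and Koolen \cite{BK}, and under a stronger regularity hypothesis on the scheme by Evdokimov and Ponomarenko \cite{EP}. The weaker statement for \textit{edge}-connectivity was conjectured by Godsil \cite{Godsil} and recently proved by Sun, Yang and Xu \cite{SYX}. For vertex-connectivity in a general scheme, Kodalen and Martin \cite{KM} showed that $\kappa\geq3$ when $k\geq 3$; see also Kiefer and Neuen \cite{KN}. We know of no earlier general lower bound that tends to infinity with $k$.

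Our main result confines any failure of Conjecture~\ref{conj:B} to finitely many schemes.

\begin{mthm}[Main Theorem]\label{mthm:main}
There are absolute constants $C$ and $n_0$ with the following property. Let $\Gamma$ be a connected basic graph of valency $k$ in a scheme on $n$ points, and suppose that $\kappa(\Gamma)<k$. Then:
\begin{enumerate}[$(1)$]
\item $\Gamma$ contains a triangle, and fewer than $3k$ vertices lie at distance two from any given vertex;
\item $\Gamma$ has diameter less than $1000$, and $n\leq Ck$;
\item there is a system of imprimitivity with at least two and at most $n_0$ blocks for which the connectivity of the quotient graph is smaller than its valency.
\end{enumerate}
\end{mthm}

In a primitive scheme, the blocks in item $(3)$ must be singletons. We therefore obtain the following.

\begin{corollary}\label{cor:main}
Conjecture~$\ref{conj:B}$ holds for every primitive scheme on more than $n_0$ points. It holds for all schemes if it holds for the schemes on at most $n_0$ points.
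\end{corollary}

We stress that we do \textit{not} prove the conjecture for the schemes on at most $n_0$ points. The constant $n_0$ is computable, but far too large for an enumeration. On the other hand, the quotient in item $(3)$ cannot be dropped short of a full proof, because one counterexample would produce arbitrarily large imprimitive ones (Section~\ref{sec:examples}).

The next result has no exceptions and does not require the graph to be basic. It extends the bound of Mader and Watkins to schemes.

\begin{mthm}\label{mthm:twothirds}
Let $\Gamma$ be a connected non-complete graph of valency $k$ in a scheme. Then
\[
\kappa(\Gamma)\geq \frac{2(k+1)}{3}.
\]
In particular, Conjecture~$\ref{conj:B}$ holds for $k\leq 4$.
\end{mthm}

The blocks in Theorem~\ref{mthm:main} come from the spectrum, through the following theorem.

\begin{mthm}\label{mthm:blocks}
For every $M\geq1$ there is $n_1(M)$ with the following property. Let $\Gamma$ be a basic graph of valency $k$ in a scheme on $n\leq Mk$ points. Then there is a system of imprimitivity with at most $n_1(M)$ blocks such that every eigenvector of $\Gamma$ whose eigenvalue satisfies $|\theta|\geq k/M$ is constant on each block.
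\end{mthm}

The method originates in Mimura's work on multi-way expanders \cite{Mimura}. He proves that a gap between consecutive multi-way isoperimetric constants of a vertex-transitive graph forces a system of imprimitivity. His proof has two devices. One is a dichotomy: sets are either close or almost disjoint, so that errors do not accumulate under composition. The other is to average the translates of a characteristic function and pass to level sets. We show that both survive without a group. The average of the translates becomes an average over the relations of the scheme (Section~\ref{sec:average}), and the dichotomy is applied to the balls of an invariant pseudometric (Section~\ref{sec:step3}).

\medskip
\noindent
\textbf{Plan of the proof of Theorem~\ref{mthm:main}.}
We fix a minimum separation $(A,S,B)$ with $|S|<k$ and argue in four steps.

\noindent
\textbf{Step~1.} The averaged separation is a Lipschitz function, and its level sets contain balls. Comparing its total mass with the sizes of the first two balls gives item $(1)$.

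\noindent
\textbf{Step~2.} If the diameter is large, triangles make balls grow faster than in a cycle. This forces $A$ to be small, and averaging a small set produces a smaller separating set. Hence the diameter is bounded. A Pl\"unnecke-type inequality then gives $n\leq Ck$.

\noindent
\textbf{Step~3.} We prove Theorem~\ref{mthm:blocks}. A large eigenvalue has bounded multiplicity. This creates a gap in the values of an invariant pseudometric, and the gap makes closeness an equivalence relation.

\noindent
\textbf{Step~4.} We show that $A$ or $B$ has high density in some block, and that the blocks of high density define a separation of the quotient graph.

\medskip
\noindent
\textbf{Organization of this paper.} Section~\ref{sec:average} sets up the averaging and proves Theorem~\ref{mthm:twothirds}. Section~\ref{sec:examples} contains examples. Sections~\ref{sec:step1}--\ref{sec:step4} carry out the four steps in order. Section~\ref{sec:questions} lists open problems.

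\section{Averaging a separation over a scheme}\label{sec:average}

In this section, $\Gamma$ is a connected non-complete graph of valency $k$ in a scheme, and $s=\kappa(\Gamma)$. Let $k_j$ be the valency of $R_j$. Let $\beta_i$ be the number of vertices in a ball of radius $i$; it does not depend on the centre. Every non-empty $X\subseteq V$ satisfies $N[X]=V$ or $|\partial X|\geq s$. Hence
\begin{equation}\label{eq:growth}
\beta_1=k+1,\qquad \beta_{i+1}\geq\min\{n,\ \beta_i+s\}.
\end{equation}

Fix a vertex $o$. For $U,W\subseteq V$, define a function on $V$ by
\[
m_{U,W}(y)=\frac{|R_j\cap(U\times W)|}{k_j}\qquad\text{if }(o,y)\in R_j .
\]
Up to normalization, $m_{U,U}$ is Delsarte's inner distribution of $U$ \cite{Delsarte}. If the $R_j$ are the orbitals of a group, then $m_{\{o\},W}$ is the average of the characteristic functions of the translates of $W$ under the stabilizer of $o$.

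\begin{lemma}\label{lem:m}
Let $U,W\subseteq V$.
\begin{enumerate}[$(1)$]
\item We have $m_{U,W}=m_{W,U}$ and $m_{U,V}=|U|$, and $m_{U,W}$ is additive over disjoint unions in each argument.
\item If $f$ is invariant, then $\sum_y f(o,y)\,m_{U,W}(y)=\sum_{(u,w)\in U\times W}f(u,w)$.
\item If $y$ and $z$ are adjacent, then $m_{U,W}(z)\leq m_{U,N[W]}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items $(1)$ and $(2)$ are immediate. For $(3)$, choose $(o',y',z')$ uniformly among the triples whose three pairs lie in the same relations as the corresponding pairs of $(o,y,z)$. By Definition~\ref{def:scheme}, every pair in the relation of $(o,y)$ extends to the same number of such triples. So $(o',y')$ is uniform in that relation, and likewise $(o',z')$ is uniform in the relation of $(o,z)$. Since $|R_j|=nk_j$ and $y'$ is adjacent to $z'$,
\[
\frac{m_{U,W}(z)}{n}=\mathbb{P}(o'\in U,\ z'\in W)\leq \mathbb{P}(o'\in U,\ y'\in N[W])=\frac{m_{U,N[W]}(y)}{n}.\qedhere
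\]
\end{proof}

We use this lemma in two ways. The first is that averaging does not increase the boundary.

\begin{lemma}\label{lem:level}
Let $o\in A\subseteq V$. Put $g=m_{\{o\},A}$ and $L_\tau=\{y:g(y)>\tau\}$ for $0\leq\tau<1$. Then $o\in L_\tau$ for all such $\tau$, and
\[
\int_0^1|\partial L_\tau|\,d\tau\leq|\partial A|.
\]
\end{lemma}

\begin{proof}
We have $g(o)=1$. Put $g^+=m_{\{o\},N[A]}$, so that $0\leq g\leq g^+\leq1$. By Lemma~\ref{lem:m}$(3)$, $N[L_\tau]\subseteq\{y:g^+(y)>\tau\}$. Therefore the integral is at most $\sum_y(g^+(y)-g(y))$, which equals $|N[A]|-|A|$ by Lemma~\ref{lem:m}$(2)$.
\end{proof}

The second compares a separation with the growth of balls, in the spirit of the inequality of Coulhon and Saloff-Coste \cite{CSC}. Let $(A,S,B)$ be a separation with $|S|=s$, and suppose that $a=|A|$ is at most $b=|B|$. Thus $n\geq 2a+s$. Put $\phi=m_{A,B}$ and
\[
H(\tau)=|\{y:\phi(y)\leq\tau\}|-2\tau-s .
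\]
For $i\geq1$, put
\[
I_i=\Bigl[\frac{(i-1)s}{2},\frac{is}{2}\Bigr)\cap[0,a),\qquad J_i=\int_{I_i}H(\tau)\,d\tau .
\]

\begin{lemma}\label{lem:balance}
With this notation, the following hold.
\begin{enumerate}[$(1)$]
\item $\sum_i J_i=\int_0^aH(\tau)\,d\tau=0$.
\item $H(\tau)\geq\beta_i-2\tau-s$ for $\tau\in I_i$.
\item If $\beta_i\geq\min\{n,(i+\frac12)s\}$ for some $i\geq1$, then $J_j\geq0$ for all $j\geq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:m}, $0\leq\phi\leq a$ and $\sum_y\phi(y)=ab$. Hence
\[
\int_0^a|\{y:\phi(y)\leq\tau\}|\,d\tau=\sum_y(a-\phi(y))=a(a+s)=\int_0^a(2\tau+s)\,d\tau ,
\]
which is $(1)$.

Let $y$ and $z$ be adjacent. Apply Lemma~\ref{lem:m}$(3)$ to $(A,B)$ and to $(B,A)$. Since $N[B]\subseteq B\cup S$ and $N[A]\subseteq A\cup S$, we get
\[
\phi(z)\leq\phi(y)+m_{A,S}(y)\quad\text{and}\quad\phi(z)\leq\phi(y)+m_{B,S}(y).
\]
As $m_{A,S}+m_{B,S}\leq s$, it follows that $\phi(z)\leq\phi(y)+s/2$. Moreover, $\phi$ vanishes on $N[o]$, because $A$ and $B$ are disjoint and no edge joins them. So $\phi\leq(i-1)s/2$ on the ball of radius $i$ about $o$. This gives $(2)$.

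By \eqref{eq:growth}, the hypothesis of $(3)$ passes from $i$ to $i+1$, so it suffices to show that $J_i\geq0$. If $I_i$ is non-empty, it is an initial segment of $[(i-1)s/2,is/2)$. The mean of $2\tau+s$ over $I_i$ is then at most $(i+\frac12)s$. It is also at most $2a+s\leq n$. Now apply $(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{mthm:twothirds}$]
Suppose that $\beta_1=k+1>3s/2$. The mean of $2\tau+s$ over $I_1$ is at most $3s/2$, so $J_1>0$ by Lemma~\ref{lem:balance}$(2)$. By item $(3)$ of that lemma, $J_j\geq0$ for all $j$. This contradicts item $(1)$. For the last assertion, note that $\lceil 2(k+1)/3\rceil=k$ for $k=2,3,4$, and that complete graphs have $\kappa=k$.
\end{proof}

\section{Examples}\label{sec:examples}

Given a scheme on $V$ and $t\geq2$, there is a scheme on $V\times\{1,\ldots,t\}$ with the following relations: the diagonal, the set of distinct pairs with equal first coordinate, and the preimages of $R_1,\ldots,R_\ell$. The preimage of a basic graph $\Gamma$ is a basic graph, which we call a \textit{blow-up} of $\Gamma$. It has valency $tk$, and the preimage of a separation of $\Gamma$ is a separation. Hence all blow-ups of a counterexample to Conjecture~\ref{conj:B} would be counterexamples. This is why Theorem~\ref{mthm:main} is stated in terms of quotients.

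Next, start from the distance scheme of a cycle of length at least four. Blow up the cycle, and add all edges inside the fibres. The result is a union of two relations. It has valency $3t-1$, and deleting two non-adjacent fibres disconnects it. So Theorem~\ref{mthm:twothirds} is sharp, and Conjecture~\ref{conj:B} does not extend to non-basic graphs.

Finally, a basic graph can have a separation with $|S|=k$ and with edges inside both $A$ and $B$. Cycles of length at least six are triangle-free examples. For an example with triangles, take the twelve vectors obtained by permuting the coordinates of $(\pm1,\pm1,0)$. Their inner products define a scheme, and inner product $1$ gives the cuboctahedron, of valency $4$. The four vectors with last coordinate $0$ separate two quadrangles. This graph has the properties listed in items $(1)$ and $(2)$ of Theorem~\ref{mthm:main}, so an argument for the remaining cases can have no slack.

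\section{Step~1: triangles and the second neighbourhood}\label{sec:step1}

In this section and in Sections~\ref{sec:step2} and~\ref{sec:step4}, $\Gamma$ is a connected basic graph with $s=\kappa(\Gamma)<k$. Fix a separating set $S$ of size $s$. Let $A$ be a smallest component of $\Gamma-S$, and let $B=V\setminus(A\cup S)$. Then $a\leq b$, and we keep the notation of Section~\ref{sec:average}. By minimality, every vertex of $S$ has neighbours in both $A$ and $B$. Since $s<k$, every vertex of $A$ has a neighbour in $A$, and the same holds for $B$.

Let $c(x,y)=|N(x)\cap N(y)|$, an invariant function. As $\Gamma$ is basic, the number
\[
p=|N(x)\setminus N(x')|=k-c(x,x')
\]
is the same for all edges $xx'$. Let $K=\beta_2-\beta_1$ be the number of vertices at distance two from a vertex. Let $\Delta$ be the maximum degree of the subgraph induced on $A$.

\begin{lemma}\label{lem:local}
We have $a+s\geq k+p$ and $k/4<p<2\Delta$. In particular, $b\geq a>k/4$.
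\end{lemma}

\begin{proof}
Let $xx'$ be an edge inside $A$. The set $N(x)\cup N(x')$ has $k+p$ elements and lies in $A\cup S$, which gives the first inequality. The set $N(x)\setminus N(x')$ lies in $(N(x)\cap A)\cup(S\setminus N(x'))$, so $p\leq\Delta+s-(k-\Delta)<2\Delta$.

Suppose that $p\leq k/4$. Two vertices at distance $i$ have at least $k-ip$ common neighbours. So no two vertices are at distance three, and $c(o,y)\geq k/2$ for each of the $n-k$ vertices $y\notin N(o)$. The sum of $c(o,y)$ over these $y$ is $k^2-k(k-p)=kp$. Hence $n-k\leq2p$. But $n\geq2a+s\geq2k+2p-s>k+2p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hall}
For every vertex $o$ and every $Y\subseteq N(o)$, we have $|N[Y]\setminus N[o]|\geq K|Y|/k$.
\end{lemma}

\begin{proof}
Let $y$ be at distance two from $o$, and let $z$ be a common neighbour. As $\Gamma$ is basic, $m_{\{o\},Y}(z)=|Y|/k$. So $m_{\{o\},N[Y]}(y)\geq|Y|/k$ by Lemma~\ref{lem:m}$(3)$. Sum over $y$, and apply Lemma~\ref{lem:m}$(2)$ with $f$ the indicator of distance two.
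\end{proof}

The next two propositions prove item $(1)$ of Theorem~\ref{mthm:main}.

\begin{proposition}\label{prop:triangle}
The graph $\Gamma$ contains a triangle.
\end{proposition}

\begin{proof}
Suppose not. Then $p=k$, so Lemma~\ref{lem:local} gives $a\geq2k-s>k$ and $n\geq 4k-s>3k$. The function $c(o,\cdot)$ takes values in $[0,k]$, vanishes on $N(o)$, and has sum $k^2$. If $t\in S$ has $a_t$ neighbours in $A$ and $b_t$ neighbours in $B$, then Lemma~\ref{lem:m}$(2)$ gives
\[
\sum_y c(o,y)\phi(y)=\sum_{t\in S}a_tb_t\leq\frac{sk^2}{4}.
\]
We have $I_1=[0,s/2)$, and $\phi$ vanishes on $N(o)$. Therefore
\[
J_1+\frac{3s^2}{4}=\sum_y\max\Bigl\{\frac s2-\phi(y),0\Bigr\}
\geq\frac{ks}{2}+\sum_y\frac{c(o,y)}{k}\Bigl(\frac s2-\phi(y)\Bigr)\geq\frac{3ks}{4}.
\]
So $J_1>0$, and items $(1)$ and $(3)$ of Lemma~\ref{lem:balance} force $\beta_2<5s/2$.

For $x\in V$, let $W(x)=\{y:c(x,y)>0\}$. Then $|W(x)|=\beta_2-k<3k/2$. If $x$ and $y$ have a common neighbour $z$, then $N(x)\cup N(y)\subseteq W(z)$, so $c(x,y)>k/2$. Two subsets of $N(y)$ of size greater than $k/2$ intersect. Hence having a common neighbour is a transitive relation, and $W(x)$ contains the end of every walk of even length from $x$. For an edge $xx'$, connectedness now gives $V=W(x)\cup W(x')$. Thus $n<3k$, a contradiction.
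\end{proof}

\begin{proposition}\label{prop:K}
We have $K<3k$.
\end{proposition}

\begin{proof}
Suppose that $K\geq3k$, so that $\beta_2>4s$. First let $a\geq s$. By Lemma~\ref{lem:balance}$(2)$,
\[
J_1\geq\frac{\beta_1s}{2}-\frac{3s^2}{4}>-\frac{s^2}{4},\qquad
J_2\geq\frac{\beta_2s}{2}-\frac{5s^2}{4}>\frac{3s^2}{4}.
\]
By Lemma~\ref{lem:balance}$(3)$, $J_j\geq0$ for $j\geq3$. This contradicts $\sum_jJ_j=0$.

Now let $a<s$. Choose $o\in A$ such that $Y=N(o)\cap A$ has $\Delta$ elements. Since $N[o]\cup N[Y]\subseteq A\cup S$, Lemma~\ref{lem:hall} gives $a+s\geq k+1+3\Delta$. So $a>3\Delta$.

On the other hand, each $t\in S$ has a neighbour $y\in B$, and the neighbours of $t$ in $A$ lie in $N(t)\setminus N(y)$. So $t$ has at most $p$ neighbours in $A$. Counting the edges between $A$ and $S$, we get $a(k-\Delta)\leq sp<2k\Delta$. Hence $ak<(2k+a)\Delta<3k\Delta$, that is, $a<3\Delta$. This is a contradiction.
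\end{proof}

\section{Step~2: bounding the diameter and the order}\label{sec:step2}

In a long cycle, almost every vertex is strictly closer to one end of a given edge than to the other. A triangle limits the proportion of such vertices to $2/3$, and in a basic graph this limit holds for every edge. The next lemma turns this into a gain in growth.

\begin{lemma}\label{lem:fast}
If $\Gamma$ has diameter at least $1000$, then $\beta_{40}\geq42s$.
\end{lemma}

\begin{proof}
Say that a vertex $z$ \textit{resolves} an edge $uv$ if its distances to $u$ and $v$ are different and both at most $40$. Distance is invariant and $\Gamma$ is basic, so every edge is resolved by the same number $\sigma$ of vertices.

Take a triangle $uvw$, which exists by Proposition~\ref{prop:triangle}. The distances from a vertex $z$ to $u$, $v$ and $w$ take at most two values. So $z$ resolves either none or two of the three edges, and in the second case $z$ is within distance $40$ of $u$. Hence $3\sigma\leq2\beta_{40}$.

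Let $x_0,\ldots,x_{1000}$ be a geodesic. The $102$ balls of radius $4$ about $x_{44},x_{53},\ldots,x_{953}$ are pairwise disjoint. By \eqref{eq:growth}, each has at least $4s$ vertices. A vertex $z$ in the ball about $x_i$ is at distance at least $40$ from both $x_0$ and $x_{1000}$. As we move from $x_i$ towards either end, the distance from $z$ passes from $r$ to $r+1$ for each $r=4,\ldots,39$. So $z$ resolves at least $72$ edges of the geodesic. Therefore $1000\sigma\geq102\cdot4s\cdot72$, and $\beta_{40}\geq3\sigma/2\geq44s$.
\end{proof}

\begin{proposition}\label{prop:diam}
The diameter of $\Gamma$ is less than $1000$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:growth} and Lemma~\ref{lem:fast},
\[
\beta_i\geq\min\{n,is\}\quad(i\geq1),\qquad \beta_i\geq\min\{n,(i+2)s\}\quad(i\geq40).
\]
For $\tau\in I_i$ we have $2\tau+s<(i+1)s$ and $n-2\tau-s\geq2(a-\tau)$. So Lemma~\ref{lem:balance}$(2)$ gives $H\geq-s$ on $[0,a)$, and $H(\tau)\geq\min\{2(a-\tau),s\}$ for $20s\leq\tau<a$. If $a>41s$, then
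\[
\int_0^aH(\tau)\,d\tau\geq-20s^2+s\Bigl(a-\frac s2-20s\Bigr)>0,
\]
which is impossible. Hence $|A\cup S|\leq42s<42(k+1)$.

Choose $o\in A$ with a neighbour in $S$. We claim that $A$ lies within distance $122$ of $o$. Otherwise, being connected, $A$ contains vertices at distances $0,3,\ldots,123$ from $o$. Their closed neighbourhoods are $42$ disjoint subsets of $A\cup S$, each of size $k+1$, which is too many.

Now consider $g$ and $L_\tau$ from Lemma~\ref{lem:level}. Since distance is invariant, $g$ vanishes outside the ball of radius $122$ about $o$. So $N[L_\tau]\neq V$, and $|\partial L_\tau|\geq s$ for all $\tau\in[0,1)$. On $N(o)$, the function $g$ has the constant value $g_1=|N(o)\cap A|/k<1$. For $g_1\leq\tau<1$ we therefore have $N(o)\subseteq\partial L_\tau$, and $|\partial L_\tau|\geq k>s$. Thus $\int_0^1|\partial L_\tau|\,d\tau>s$, contrary to Lemma~\ref{lem:level}.
\end{proof}

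To pass from the diameter to the order, we adapt Petridis's proof of the Pl\"unnecke inequality \cite{Petridis}.

\begin{lemma}\label{lem:plunnecke}
Let $\gamma=\beta_2/\beta_1$. Then $\beta_{i+1}\leq\gamma\beta_i$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Put $F(X)=|N[X]|-\gamma|X|$. This function is submodular: $F(X\cup Y)+F(X\cap Y)\leq F(X)+F(Y)$. Also $F(N[x])=0$ for every vertex $x$.

We claim that $F(Y)\geq0$ whenever $Y\subseteq N[x]$. Note that $\gamma=1+K/(k+1)$. If $x\notin Y$, then Lemma~\ref{lem:hall} gives $|N[Y]|\geq|Y|+K|Y|/k\geq\gamma|Y|$. If $x\in Y$ and $j=|Y|-1$, then the same lemma gives
\[
F(Y)\geq k+1+\frac{Kj}{k}-\gamma(j+1).
\]
The right-hand side is affine in $j$. It vanishes at $j=k$, and it is non-negative at $j=0$ because $K\leq k^2$. This proves the claim.

It follows that $F(X\cup N[x])\leq F(X)-F(X\cap N[x])\leq F(X)$ for all $X$ and $x$. So $F\leq0$ on every union of closed neighbourhoods, and in particular on every ball of radius $i\geq1$.
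\end{proof}

By Proposition~\ref{prop:K}, $\gamma<4$. With Proposition~\ref{prop:diam} and Lemma~\ref{lem:plunnecke}, we obtain
\[
n\leq Ck,\qquad\text{where }C=4^{1000}.
\]
This proves item $(2)$ of Theorem~\ref{mthm:main}. We have not tried to optimize the constants.

\section{Step~3: Proof of Theorem~\ref{mthm:blocks}}\label{sec:step3}

In this section, $\Gamma$ is any basic graph with $n\leq Mk$, and $\Adj$ is its adjacency matrix. We embed $V$ in an eigenspace, where all neighbours of a vertex lie on one hyperplane. We then choose a subspace that carries many vertices while its proper subspaces carry very few. This device is familiar from regularity lemmas for stable graphs \cite{MS} and their group versions \cite{CPT}. Homogeneity then yields a dichotomy of the kind used in \cite{Mimura}.

\begin{proof}[Proof of Theorem~$\ref{mthm:blocks}$]
The squares of the eigenvalues of $\Adj$ sum to $nk$. So at most $M^3$ eigenvalues, counted with multiplicity, satisfy $|\theta|\geq k/M$. A common refinement of systems of imprimitivity is again such a system. It therefore suffices to treat one such eigenvalue $\theta$, of multiplicity $d\leq M^3$.

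Let $E$ be the orthogonal projection onto its eigenspace. It is a polynomial in $\Adj$, so it is invariant, and its diagonal entries equal $d/n$. Hence there are unit vectors $\hat x\in\mathbb{R}^d$, for $x\in V$, with
\[
\langle\hat x,\hat y\rangle=\frac nd\,E(x,y)\qquad\text{and}\qquad\theta\hat x=\sum_{y\in N(x)}\hat y .
\]
As $\Gamma$ is basic, $\langle\hat x,\hat y\rangle$ is constant on the edges, and the second identity shows that the constant is $\theta/k$. Put
\[
T(x)=\{y:\langle\hat x,\hat y\rangle=\theta/k\}\supseteq N(x),\qquad\delta(x,x')=\frac{|T(x)\triangle T(x')|}{n}.
\]
Then $\delta$ is an invariant pseudometric. In the identity
\[
\theta\,(1-\langle\hat x,\hat x'\rangle)=\sum_{y\in N(x)}\langle\hat y,\hat x-\hat x'\rangle ,
\]
the terms with $y\in T(x')$ vanish, and the others have absolute value at most $2$. Since $|\theta|\geq n/M^2$, we obtain
\begin{equation}\label{eq:close}
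1-\langle\hat x,\hat x'\rangle\leq2M^2\delta(x,x').
\end{equation}
Let $v(\rho)$ be the proportion of vertices in a closed $\delta$-ball of radius $\rho$. By invariance, it does not depend on the centre.

First, we find a very small ball with many vertices. Put $\varepsilon_0=1/(4M^5)$ and $\eta_d=1$, and define $\eta_{r-1}=\varepsilon_0\eta_r^4/40$ for $r=d,\ldots,0$. Let $r\geq0$ be least such that, for some affine subspace $P\subseteq\mathbb{R}^d$ of dimension $r$, the set $X=\{x:\hat x\in P\}$ has at least $\eta_rn$ elements. Such an $r\leq d$ exists. Write $\eta=\eta_r$.

For each $y$, the set $T(y)$ consists of the vertices whose vectors lie on a certain affine hyperplane. This hyperplane contains $P$, misses $P$, or meets $P$ in dimension $r-1$. By the minimality of $r$, either $X\subseteq T(y)$ or $|X\cap T(y)|<\eta_{r-1}n$. Let $x$ and $x'$ be independent uniform elements of $X$. Since $y\in T(x)$ if and only if $x\in T(y)$, each $y$ lies in $T(x)\triangle T(x')$ with probability at most $2\eta_{r-1}/\eta$. So the mean of $\delta(x,x')$ is at most $2\eta_{r-1}/\eta$. By Markov's inequality, at least half of $X$ lies within distance
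\[
\varepsilon=\frac{4\eta_{r-1}}{\eta}=\frac{\varepsilon_0\eta^3}{10}
\]
of some vertex. Thus $v(\varepsilon)\geq\eta/2$.

Secondly, we find a gap. Let $i\geq0$ be least with $v(5^{i+1}\varepsilon)<2v(5^i\varepsilon)$, and put $\rho=5^i\varepsilon$. Then $1\geq v(\rho)\geq2^{i-1}\eta$. Hence $5^i\leq5\eta^{-3}$ and $2\rho\leq\varepsilon_0$. Suppose that $\delta(x,x')\leq4\rho$. The balls of radius $\rho$ about $x$ and $x'$ both lie in the ball of radius $5\rho$ about $x$. As $v(5\rho)<2v(\rho)$, they intersect. We have thus shown the dichotomy
\[
\delta(x,x')\leq2\rho\qquad\text{or}\qquad\delta(x,x')>4\rho\qquad(x,x'\in V).
\]
Consequently, $\delta(x,x')\leq2\rho$ is an equivalence relation. It is invariant, so its classes form a system of imprimitivity. Each class has at least $\eta n/2$ elements. So there are at most $2/\eta_0$ classes, a number bounded in terms of $M$.

Finally, we show that the eigenvectors are exactly constant on the blocks. Let $\Pi$ be the orthogonal projection that averages a function over each block. It is invariant, so it commutes with $E$, and $E\Pi$ is an orthogonal projection onto a subspace of the range of $E$. By \eqref{eq:close}, vertices $x,x'$ in the same block satisfy
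\[
\langle\hat x,\hat x'\rangle\geq1-2M^2\varepsilon_0>1-\frac1d .
\]
The trace of $E\Pi$ is $d$ times the mean of $\langle\hat x,\hat x'\rangle$ over such pairs, so it exceeds $d-1$. It is an integer, and hence $E\Pi=E$.
\end{proof}

\begin{remark}
In a primitive scheme on more than $n_1(M)$ points, the system given by Theorem~\ref{mthm:blocks} is $\{V\}$. So in such a scheme, every non-trivial eigenvalue of a basic graph with $n\leq Mk$ satisfies $|\theta|<k/M$. In other words, dense basic graphs in large primitive schemes are quasirandom.
\end{remark}

\section{Step~4: descent to the quotient}\label{sec:step4}

We return to the setting of Section~\ref{sec:step1}. We know that $n\leq Ck$, and that $a,b>k/4\geq n/(4C)$.

\begin{proof}[Proof of item $(3)$ of Theorem~$\ref{mthm:main}$]
Apply Theorem~\ref{mthm:blocks} with $M=32C^2$, and put $n_0=n_1(M)$. Let $h$ be the size of a block, and let $\Pi$ be the projection that averages over blocks. The range of $I-\Pi$ is orthogonal to all eigenvectors with $|\theta|\geq k/M$. Hence
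\begin{equation}\label{eq:norm}
\|\Adj(I-\Pi)\|\leq k/M .
\end{equation}

Call two blocks, possibly equal, \textit{adjacent} if some edge joins them. The entry $(\Adj\Pi)(x,y)$ is the proportion of the block of $y$ that is adjacent to $x$. Since $\Adj\Pi=\Pi\Adj\Pi$, it depends only on the blocks of $x$ and $y$. Since $\Adj\Pi$ is invariant and $\Gamma$ is basic, it takes a single value $q>0$ on the edges. Therefore a vertex has exactly $qh$ neighbours in each block adjacent to its own, and none in any other block. In particular, the blocks adjacent to a given block contain $k/q$ vertices in total, and $q\geq k/n\geq1/C$.

We claim that $A$ or $B$ has density greater than $1-q$ in some block. Suppose not. Then $1-q\geq a/n\geq1/(4C)$. Write $\chi_A$ and $\chi_B$ for the characteristic functions. As $\langle\chi_A,\Adj\chi_B\rangle=0$, inequality \eqref{eq:norm} gives $\langle\chi_A,\Adj\Pi\chi_B\rangle\leq kn/M$. So there is $x\in A$ with
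\[
(\Adj\Pi\chi_B)(x)\leq\frac{kn}{Ma}\leq\frac{k}{8C}.
\]
Let $X$ be the union of the blocks adjacent to the block of $x$. The left-hand side equals $q|X\cap B|$, and $k=q|X|$. Thus $|X\cap B|\leq|X|/(8C)$. Exchanging $A$ and $B$, we find a union of blocks $Y$ with $|Y|=|X|$ and $|Y\cap A|\leq|X|/(8C)$.

By assumption, the complement of $A$ has density at least $q$ in every block, and so does the complement of $B$. Counting the vertices of $S$ separately in $X\cap Y$, $X\setminus Y$ and $Y\setminus X$, we obtain
\begin{align*}
s&\geq|X\cap Y|+q|X\setminus Y|+q|Y\setminus X|-|X\cap B|-|Y\cap A|\\
&\geq\Bigl(\min\{1,2q\}-\frac{1}{4C}\Bigr)|X| .
\end{align*}
But $\min\{1,2q\}=q+\min\{1-q,q\}\geq q+1/(4C)$. So $s\geq q|X|=k$, a contradiction. This proves the claim.

The rest of the argument is symmetric in $A$ and $B$. We may therefore assume that the set $\mathcal{A}$ of blocks in which $A$ has density greater than $1-q$ is non-empty. A vertex in a block adjacent to a member of $\mathcal{A}$ has $qh$ neighbours in that member, so it has a neighbour in $A$. Hence
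\begin{equation}\label{eq:noB}
\text{no block adjacent to a member of $\mathcal{A}$ meets $B$.}
\end{equation}
Take an edge $yy'$ inside $B$. By \eqref{eq:noB}, the block of $y$ is not adjacent to a member of $\mathcal{A}$. It does not belong to $\mathcal{A}$ either, because it is adjacent to the block of $y'$, which meets $B$.

In particular, there are at least two blocks. Since $\Gamma$ is connected and basic, no edge lies inside a block. The quotient graph has valency $k/(qh)$, and in it $\partial\mathcal{A}$ separates $\mathcal{A}$ from the block of $y$. A block in $\partial\mathcal{A}$ misses $B$ by \eqref{eq:noB}, and $A$ has density at most $1-q$ in it. So it contains at least $qh$ vertices of $S$. We conclude that
\[
|\partial\mathcal{A}|\leq\frac{s}{qh}<\frac{k}{qh}.
\]
Thus the connectivity of the quotient graph is smaller than its valency.
\end{proof}

\section{Further questions}\label{sec:questions}

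\begin{question}
\begin{enumerate}[$(1)$]
\item Decide Conjecture~$\ref{conj:B}$ for the schemes on at most $n_0$ points. By Theorems~$\ref{mthm:main}$ and~$\ref{mthm:twothirds}$, only graphs with triangles, with $k\geq5$ and with $K<3k$ remain. A direct argument for diameter two would already be of interest.
\item Which connected basic graphs have a separation with $|S|=k$ and with edges inside both $A$ and $B$? Are there any besides those of Section~$\ref{sec:examples}$ and their blow-ups?
\item Can $n_1(M)$ in Theorem~$\ref{mthm:blocks}$ be taken polynomial in $M$ for primitive schemes?
\item Do Theorems~$\ref{mthm:main}$ and~$\ref{mthm:twothirds}$ extend to undirected graphs in non-symmetric association schemes? We used symmetry in Lemma~$\ref{lem:balance}$, and commutativity in Steps~$3$ and~$4$.
\end{enumerate}
\end{question}

\end{document}
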